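\documentclass[fontsize=11pt,paper=a4,fleqn,numbers=noenddot]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setkomafont{sectioning}{\normalcolor\bfseries}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hilb}{\mathscr{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{On the optimal ultraviolet range for Nelson-type Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

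\begin{document}
\maketitle

\begin{abstract}
We determine how singular the linear coupling of nonrelativistic particles to massive scalar bosons may be if the ultraviolet cutoff is to be removed by subtracting constants. For a form factor of size $|k|^{-\alpha}$ and a dispersion relation of size $|k|^\beta$, $0\le\beta\le2$, in $d\ge2$ dimensions, a densely defined limiting Hamiltonian exists if and only if $d-2\alpha-2<\min\{2,\beta+d(2-\beta)/4\}$. This range includes models that are unbounded from below. The Hamiltonian is described by an abstract boundary condition, has self-adjoint extensions, and becomes self-adjoint and semibounded on adding an arbitrarily small multiple of a power of the boson number. If the self-energy diverges only logarithmically, it is self-adjoint for every $\beta$ and every coupling.
\end{abstract}

\section{Introduction}

We study a fixed number of nonrelativistic particles that emit and absorb massive scalar bosons through a linear coupling. When the form factor is not square integrable, the formal Hamiltonian does not define an operator. One may then introduce a cutoff and subtract a divergent constant, following Nelson~\cite{Ne}, or impose interior-boundary conditions on the wavefunction, following Teufel and Tumulka~\cite{TT}.

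Lampart and Schmidt~\cite{LS} proved that the two approaches give the same self-adjoint operator, provided that the singularity is mild compared with the growth of the bosons' dispersion relation. For one particle, and bosons whose energy grows as fast as that of the particle, Lampart~\cite{La23} later reached all interactions that are subcritical under scaling. He left open the optimal range for slower growth, which is the situation of the Nelson and Fr\"ohlich models.

In this article we find the exact range in which the limiting Hamiltonian exists, for any number of particles and any coupling. For slowly growing dispersion it extends past the point where the energy ceases to be bounded from below. In two and three dimensions it nevertheless ends strictly before the scaling-critical exponent, because of a divergence in the creation of boson pairs.

\subsection{Linearly coupled particles and bosons}

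Let $\hilb=L^2(\R^{dM})\otimes\Gamma(L^2(\R^d))=\bigoplus_n\hilb^{(n)}$, where $n$ counts the bosons and $N$ is the corresponding number operator. The $M$ particles have positions $X=(x_1,\dots,x_M)$ and momenta $P=(p_1,\dots,p_M)$. With $L=P^2+\ud\Gamma(\omega)$ and $g\in\R$, the cutoff Hamiltonian is
\begin{equation*}
H_\Lambda=L+g\sum_{i=1}^M\int_{|k|\le\Lambda}\big(\hat v(k)\ue^{-\ui k\cdot x_i}a_k^*+\overline{\hat v(k)}\ue^{\ui k\cdot x_i}a_k\big)\,\ud k .
\end{equation*}
It is self-adjoint on $D(L)$ if $\hat v\in L^2_{\mathrm{loc}}$ and $\omega\ge1$. When $|\hat v(k)|\sim|k|^{-\alpha}$ and $\omega(k)\sim|k|^\beta$ at infinity, with $0\le\beta\le2$, the degree of divergence of the second-order self-energy is
\begin{equation*}
D:=d-2\alpha-2 .
\end{equation*}
The interaction is a form perturbation for $D<0$ and subcritical for $D<2$. For $D\ge0$ the results closest to ours are the following.
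\begin{enumerate}[label=(\arabic*)]
\item For $d\le3$, $\alpha\ge0$ and $D<2\beta^2/(8+\beta^2)$, the renormalised Hamiltonian is self-adjoint and semibounded on $\{\psi:\psi-G\psi\in D(L)\}$, where $-G$ is $L^{-1}$ times the creation part of the interaction~\cite[Thms.~1.3, 1.4]{LS}. See~\cite{GW} for an approach by dressing transformations and~\cite{Sch} for pseudorelativistic particles.
\item For $\beta=2$, boundary conditions with higher-order corrections were constructed in~\cite{La19,La20} for three-dimensional models with $D=1$. They were extended in~\cite{La23} to all $D<2$, for $M=1$ and rotation-invariant $\hat v$ and $\omega$.
\end{enumerate}
Neither covers the continuum Holstein model ($\hat v=1$, $\omega=1$) in two or three dimensions, or the point coupling $\hat v=1$ to relativistic bosons in three.

The threshold we find is
\begin{equation*}
D_*:=\min\Big\{2,\ \beta+\frac{d(2-\beta)}4\Big\}.
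\end{equation*}
Its origin can be seen in second-order perturbation theory. A particle may emit two bosons with large, nearly opposite momenta $k$ and $q-k$. It then has little recoil, so the energy denominator of the final state is small. The squared norm of this part of the wavefunction is of the size of
\begin{equation*}
\int_{|k|>1}\frac{|\hat v(k)|^4}{|k|^4}\int_{|q|<|k|/2}\frac{\ud q}{(q^2+\omega(k))^2}\,\ud k ,
\end{equation*}
which is finite exactly for $D<D_*$. The phenomenon is analogous to variance blowup in singular stochastic equations~\cite{Ha}. For $\beta=0$ the exponent is the one that limits the construction of Anderson operators, see e.g.~\cite{FMM}.

\subsection{The limiting Hamiltonian and its boundary condition}

We write $\jap k=(1+k^2)^{1/2}$. Our standing hypothesis imposes no relation between $\alpha$ and $\beta$.

\begin{cond}\label{cond}
Let $d\ge2$, $\alpha\in\R$, $0\le\beta\le2$ and $\hat v\in L^2_{\mathrm{loc}}(\R^d)$. Assume that $|\hat v(k)|\le C|k|^{-\alpha}$ for $|k|\ge1$ and that $\omega(k)\ge\jap k^\beta$. Decreasing $\alpha$ if necessary, we take $D\ge0$. If $D\ge1$, assume also that $|\hat v|$ and $\omega$ are even.
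\end{cond}

We say that the exponents are \emph{attained} if moreover $g\ne0$, $|\hat v(k)|\ge c|k|^{-\alpha}$ for $|k|\ge1$ with some $c>0$, and $\omega(k)\le C\jap k^\beta$.

Since no lower bound will be available in general, we use graph limits, as in~\cite{GJ}.

\begin{definition}
Given real numbers $E_\Lambda$, we say that $\psi\in D(H)$ and $H\psi=\phi$ if there are $\psi_\Lambda\in D(L)$ with $\psi_\Lambda\to\psi$ and $(H_\Lambda+E_\Lambda)\psi_\Lambda\to\phi$ as $\Lambda\to\infty$.
\end{definition}

If $D(H)$ is dense, this defines a closed symmetric operator. If that operator is self-adjoint, it is the strong resolvent limit of $H_\Lambda+E_\Lambda$~\cite[Sect.~VIII.7]{RS}.

A densely defined $H$ is unique up to an additive constant. Indeed, let $E_\Lambda$ and $E'_\Lambda$ both give dense domains, and choose $\psi,\psi'$ in these with $\langle\psi,\psi'\rangle\ne0$. By the symmetry of $H_\Lambda$, the numbers $(E_\Lambda-E'_\Lambda)\langle\psi_\Lambda,\psi'_\Lambda\rangle$ converge, and hence so does $E_\Lambda-E'_\Lambda$.

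Our main result is:

\begin{thm}\label{thm:main}
Assume Condition~\ref{cond} with $D<D_*$. For every $M$ and $g$ there are numbers $E_\Lambda$ for which $H$ is densely defined and has self-adjoint extensions. For all $\eps>0$ and
\begin{equation*}
r>r_*:=\max\Big\{\frac2{2-D},\ \frac\beta{D_*-D}\Big\},
\end{equation*}
the operator $H+\eps N^r$ is self-adjoint and bounded from below on $D(H)\cap D(N^r)$. It is the norm resolvent limit of $H_\Lambda+E_\Lambda+\eps N^r$.

Moreover, with $F=\max\{\mu,\eps N^r\}$ for a suitable $\mu>0$, there are an operator $G$ with $\|G\|<1$ and a symmetric operator $T$ with $\|T(L+F)^{-1}\|<1$ such that
\begin{equation}\label{eq:IBC}
D(H)\cap D(N^r)=\{\psi\in\hilb:\psi-G\psi\in D(L)\cap D(N^r)\},
\end{equation}
and on this domain
\begin{equation}\label{eq:action}
H\psi=(1-G)^*(L+F+T)(1-G)\psi-F\psi .
\end{equation}
\end{thm}

The operators $G$ and $T$ are given by the convergent series~\eqref{eq:GT}. For $D<1$ one may take Nelson's constant $E_\Lambda=g^2M\int_{|k|\le\Lambda}|\hat v|^2(k^2+\omega)^{-1}\ud k$. Thus $H$ is the renormalised operator of~\cite{LS} wherever the latter is defined.

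Concerning the self-adjointness of $H$ itself we prove the following.

\begin{thm}\label{thm:sa}
Let the hypotheses of Theorem~\ref{thm:main} hold.
\begin{enumerate}[label=(\alph*)]
\item If $D<\beta$, then $H$ is self-adjoint, bounded from below, and the norm resolvent limit of $H_\Lambda+E_\Lambda$. Formula~\eqref{eq:action} holds with $F=\mu$, on $D(H)=\{\psi:\psi-G\psi\in D(L)\}\subset D(N)$.
\item If $D=0$, then $H$ is self-adjoint also for $\beta=0$.
\item In general, let $\tilde H$ be any self-adjoint extension of $H$ and let $r>r_*$. There are $C,c>0$ such that, for $y\ge1$ and $\phi\in D(\ue^N)$,
\begin{equation*}
\limsup_{\Lambda\to\infty}\big\|(H_\Lambda+E_\Lambda-\ui y)^{-1}\phi-(\tilde H-\ui y)^{-1}\phi\big\|\le C\ue^{-cy^{1/r}}\|\ue^N\phi\| .
\end{equation*}
\end{enumerate}
\end{thm}

The range of Theorem~\ref{thm:main} cannot be enlarged, and the term $\eps N^r$ cannot be omitted from the lower bound.

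\begin{thm}\label{thm:sharp}
Assume Condition~\ref{cond}, with the exponents attained.
\begin{enumerate}[label=(\alph*)]
\item Let $D\ge D_*$ and let the real numbers $E_\Lambda$ be arbitrary. Suppose that, along a sequence $\Lambda\to\infty$, vectors $\psi_\Lambda\in D(L)$ converge to $\psi$ and $(N+1)^{-r}(H_\Lambda+E_\Lambda)\psi_\Lambda$ stays bounded for some $r\ge0$. Then $\psi=0$. In particular $D(H)=\{0\}$.
\item If $\beta<D<D_*$, then $H+\eps N^r$ is unbounded from below for all $\eps\ge0$ and $0\le r<2/(2-D)$. If $D=\beta<2$, then $H$ is unbounded from below for large $|g|$.
\end{enumerate}
\end{thm}

The models of~\cite{LS} in dimensions $d\in\{2,3\}$ have $\alpha\ge0$, and thus $D<d/2\le D_*$. Their restriction relating $\alpha$ and $\beta$ is therefore unnecessary for the existence of $H$. In two dimensions it is also unnecessary for self-adjointness. For instance, the two-dimensional Holstein model is self-adjoint at every coupling, although it has no lower bound at large coupling.

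For relativistic bosons in three dimensions ($\beta=1$) the condition of~\cite{LS} is $\alpha>\frac7{18}$. We find that $H$ exists if and only if $\alpha>-\frac38$, while the model is subcritical for all $\alpha>-\frac12$.

We do not decide whether $H$ itself is self-adjoint when $D\ge\beta$ and $D>0$. In that range Theorem~\ref{thm:sa}(c) only bounds the possible ambiguity. The exponent $r_*$ is optimal for $\beta<D\le d/2$, by Theorem~\ref{thm:sharp}(b), but we do not claim this for $D>d/2$.

The proof eliminates states of large free energy one dyadic scale at a time. The recursion for effective interactions is standard in renormalisation theory~\cite{GN}. Iterated Schur complements with normal-ordered kernels go back to~\cite{BFS}, and the factorisation~\eqref{eq:action} is modelled on~\cite{LS,La23}. The main new estimate is Lemma~\ref{lem:kernel} in Section~\ref{sect:eff}. It measures one momentum in a supremum norm, which turns momentum conservation into a gain that survives the iteration. Theorems~\ref{thm:main} and~\ref{thm:sa} are proved in Section~\ref{sect:renorm}, and Theorem~\ref{thm:sharp} in Section~\ref{sect:sharp}.

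\section{Effective interactions}\label{sect:eff}

Conjugating with the second quantisation of a phase, we may replace the cutoff form factor by $u_\Lambda=|g\hat v|\one_{|k|\le\Lambda}$. In this section we allow any complex $u\in L^2(\R^d)$ of compact support, and set
\begin{equation*}
V=\sum_{i=1}^M\int u(k)\big(\ue^{-\ui k\cdot x_i}a_k^*+\ue^{\ui k\cdot x_i}a_k\big)\ud k .
\end{equation*}
Let $\theta=2-\frac d2$ and $h=1+|\hat v|\one_{|k|<1}$. The size of $u$ is described by a constant $A>0$ and two exponents $0<\kappa\le t<2$ through the hypothesis
\begin{equation}\label{eq:u}
|u(k)|\le A\,h(k)\jap k^{s}\,b(k),\qquad s:=\theta-t,\quad b(k):=\jap k^{\beta(t-\kappa)/2}.
\end{equation}

Given an integer $j_0\ge1$ and numbers $1\le\nu\le\infty$ and $r\ge1$, put
\begin{equation*}
\mu=4^{j_0},\quad F(N)=\mu\max\{1,(N/\nu)^r\},\quad L_F=L+F(N),\quad\Pi_j=\one(L_F<4^j).
\end{equation*}
Note that $F(N)\le F(N+1)\le2^rF(N)$ and $\Pi_{j_0}=0$.

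Fix a smooth $\chi:\R\to[0,1]$ that equals one on $(-\infty,\frac12]$ and zero on $[\frac34,\infty)$. Define
\begin{equation*}
\Delta_{>j}(x)=\frac{1-\chi(4^{-j}x)}x,\qquad\Delta_j=\Delta_{>j-1}-\Delta_{>j}.
\end{equation*}
As operators these functions are evaluated at $L_F$. Then $\Delta_j=\Pi_j\Delta_j$ and $\|\Delta_j\|\le8\cdot4^{-j}$.

With numbers $e_n$ to be chosen below, we define formal power series in $\zeta$ by
\begin{equation*}
U=\zeta V+\sum_{2\le n\le2/\kappa}\zeta^ne_n,\qquad W_j=U(1+\Delta_{>j}U)^{-1}.
\end{equation*}
The coefficient of $\zeta^n$ is marked by a superscript $[n]$. From $1+\Delta_{>j-1}U=(1+\Delta_jW_j)(1+\Delta_{>j}U)$ we obtain
\begin{equation}\label{eq:rec}
Y_j:=W_{j-1}-W_j=\sum_{q\ge2}W_j(-\Delta_jW_j)^{q-1},\qquad W_j^{[n]}=U^{[n]}+\sum_{i>j}Y_i^{[n]}.
\end{equation}
The last sum converges in norm on each sector, since $\|\Delta_{>i}\|\to0$.

\subsection{Integral kernels}

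We bring $W_j^{[n]}$ into normal order with the commutation relations and the pull-through formula. Three kinds of momenta occur.
\begin{itemize}
\item The momentum of an uncontracted operator is called a \emph{leg}.
\item The momentum of a contraction between operators attached to different particles is called an \emph{exchange variable}.
\item The momentum of a contraction between operators attached to the same particle is integrated out.
\end{itemize}
We collect the terms that have the same list of legs and exchange variables, attached to the same particles. Then $W_j^{[n]}$ is a sum of operators
\begin{equation}\label{eq:monomial}
\int a^*(K)\,\ue^{\ui Q\cdot X}\,w_j(P,\Omega_0,\Omega_1,\dots;\xi)\,a(K')\,\ud\xi,\qquad\Omega_c=\ud\Gamma(\omega)+F(N+c),
\end{equation}
whose number depends only on $n$ and $M$. Here $\xi$ consists of the created legs $K$, the annihilated legs $K'$ and the exchange variables, and $a^*(K)$, $a(K')$ are the corresponding products. The momentum $Q_i$ transferred to particle $i$ is a signed sum of the variables attached to it.

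A factor $\Delta_{>j}$ enters the kernel $w_j$ in the form $\Delta_{>j}\big((P+Q')^2+\Omega_c+\sum\omega(k)\big)$. Here $Q'$ is the momentum transferred up to that step, and the sum is over the $c\le n$ additional bosons present at that step. We may therefore regard $w_j$ as a smooth function of \emph{independent} variables $z=(P,\Omega_0,\Omega_1,\dots)$ with $\Omega_c\ge0$. This function does not depend on $F$.

Normal ordering is a sum over all pairings, so it can be performed in stages. Also, $\Delta_{>i}$ tends to zero uniformly with its derivatives. Hence~\eqref{eq:rec} holds for the kernels and their $z$-derivatives too.

The kernel without any variables $\xi$ is called \emph{closed}. For $2\le n\le2/\kappa$ we fix $e_n$ recursively by requiring that
\begin{equation}\label{eq:en}
\text{the closed kernel of $W_{j_0}^{[n]}$ vanishes at $z=0$.}
\end{equation}
Then $e_n$ and $W_j^{[n]}$ are homogeneous polynomials of degree $n$ in $u$. The $e_n$ are real for real $u$ and vanish for odd $n$.

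Let $\cR_j$ be the set of $(z,\xi)$ for which $0\le\Omega_{c+1}\le2^r\Omega_c$ for all $c$, and for which the initial and final energies satisfy
\begin{equation*}
P^2+\Omega_{\#K'}+\sum_{k\in K'}\omega(k)<4^j,\qquad(P+Q)^2+\Omega_{\#K}+\sum_{k\in K}\omega(k)<4^j .
\end{equation*}
For a kernel $w$ set
\begin{equation*}
[w]_j(\xi)=\sup_{z:\,(z,\xi)\in\cR_j}\ \max_{|a|+|a'|\le2}2^{j|a|}4^{j|a'|}\big|\partial_P^a\partial_\Omega^{a'}w(z;\xi)\big|,
\end{equation*}
with $\sup\emptyset=0$. Clearly $[w]_j\le[w]_i$ for $j\le i$.

We use the weights
\begin{align*}
\ell_j(k)&=\min\{1,2^{-j}\jap k\},&b_j&=2^{-j(t-\kappa)}b,\\
\rho_j&=2^{-jd/2}h\,\ell_j^{\,s},&\sigma_j&=2^{-jd/2}h\,\ell_j^{\,\theta-\kappa}.
\end{align*}
Since $\jap k^{\beta/2}\le\min\{\jap k,\omega(k)^{1/2}\}$, we have
\begin{equation}\label{eq:bj}
b_j(k)\le\ell_j(k)^{t-\kappa}\le1\quad\text{and}\quad b_j(k)\rho_j(k)\le\sigma_j(k)\qquad\text{if }\omega(k)<4^j .
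\end{equation}
This applies to every leg on $\cR_j$.

For a kernel $w$ of order $n$ we define the normalised majorant $f$ by
\begin{equation}\label{eq:f}
[w]_j(\xi)=4^j(A2^{-\kappa j})^nf(\xi)\prod_{\text{legs }k}b_j(k).
\end{equation}
Let $\|f\|$ be the norm obtained by taking first the $L^1$-norm in the exchange variables and then the $L^2$-norm in the legs. Finally, let
\begin{equation*}
\tn w_j=\max\Big\{\|f\|,\ \max_{\text{legs }k}\big\|\sup_kf/\rho_j(k)\big\|,\ \max_{\text{exchange variables }l}\big\|\sup_lf/\sigma_j(l)^2\big\|\Big\},
\end{equation*}
where the last two norms are taken in the remaining variables.

\subsection{Bounds on the kernels}

We write $J=1+j-j_0$. The constants in the rest of this section may depend on $d,M,h,t,\kappa,r$, but not on $u,A,j,j_0,\nu$.

\begin{lem}\label{lem:kernel}
Assume~\eqref{eq:u} with $t>\theta/2$. Assume also that $u$ and $\omega$ are even or that $\kappa>\frac12$. Then every kernel $w_j$ of $W_j^{[n]}$, $j\ge j_0$, satisfies
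\begin{equation}\label{eq:kernel}
\tn{w_j}_j\le C_nJ^{n-1}.
\end{equation}
The same is true for $t=\theta/2$, provided that~\eqref{eq:kernel} holds for the kernels of order two with two legs.
\end{lem}

\begin{proof}
We first note that, unless the kernel is closed, $\|f\|$ is controlled by the other entries of $\tn w_j$. On $\cR_j$ we have $|Q|\le2^{j+1}$. Hence an exchange variable lies in a ball of radius $C2^j$ determined by the other variables. Exchange variables cancel in $\sum_iQ_i$, so a leg lies in such a ball determined by the other legs alone. The integrals of $\rho_j^2$ and $\sigma_j^2$ over any such ball are bounded, because $h\in L^2_{\mathrm{loc}}$ and $d+2(\theta-\kappa)\ge d+2s=4-2t>0$. This proves the remark.

We now use induction on $n$. For $n=1$ the kernel is $u(k)$, and $|k|\le2^{j+1}$ on $\cR_j$. Thus $f\le2^{j(t-2)}h\jap k^s\le C\rho_j$, which gives~\eqref{eq:kernel}. Let $n\ge2$.

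\emph{Products.} A kernel $y_j$ of $Y_j^{[n]}$ is a finite sum of terms of the following kind. Take $q\ge2$ kernels $w^1,\dots,w^q$ of $W_j$ whose orders add up to $n$. Contract some legs belonging to different factors, and multiply by $q-1$ factors $\Delta_j$.

The argument of $w^a$ arises from $z$ by translating $P$, shifting the index $c$, and adding one nonnegative number to all $\Omega_c$. These changes are independent of $z$ and preserve the inequalities between the $\Omega_c$. The argument of each $\Delta_j$ is the final energy of the factor on its right and the initial energy of the factor on its left.

Consequently, for $(z,\xi)\in\cR_j$, all the $w^a$ are evaluated in $\cR_j$ on the support of the $\Delta_j$. Each $\Delta_j$ is bounded by $C4^{-j}$, together with its scaled derivatives. By the Leibniz rule, the normalised majorants satisfy
\begin{equation}\label{eq:product}
f\le C\int\prod_{a=1}^qf^a\prod_{\text{new contractions }k}b_j(k)^2 ,
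\end{equation}
where the integral is over the new contractions that do not become exchange variables.

To estimate $\|f\|$, use $b_j\le1$ and integrate each $f^a$ over its own exchange variables. Every remaining integration variable then occurs in exactly two factors, and every leg in exactly one. Merging two factors at a time with the Cauchy--Schwarz inequality gives $\|f\|\le C\prod_a\|f^a\|$.

For the supremum over a leg or an old exchange variable, we apply the same argument after taking the supremum in the one factor that contains it. A new exchange variable $l$ is a leg of two factors. We take the supremum in both and use $b_j(l)^2\rho_j(l)^2\le\sigma_j(l)^2$. As $q\ge2$, the induction hypothesis yields
\begin{equation}\label{eq:y}
\tn{y_j}_j\le C_nJ^{n-2}.
\end{equation}

\emph{Summation for kernels that are not closed.} In this case $w_j=\sum_{i>j}y_i$. Let $m$ be the number of legs. When $j$ is replaced by $i$, the normalising factor in~\eqref{eq:f} is multiplied by $2^{(i-j)(2-\kappa(n-m)-tm)}$. From $2^{j-i}\le\ell_i/\ell_j\le1$ we also get, with $s_+=\max\{s,0\}$,
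\begin{equation*}
\rho_i/\rho_j\le2^{(i-j)(t-2+s_+)},\qquad\sigma_i^2/\sigma_j^2\le2^{(i-j)\max\{-d,\,2\kappa-4\}}.
\end{equation*}
If $m=1$, the leg satisfies $|k|\le C2^j$ on $\cR_j$. Then $\ell_i/\ell_j\le C2^{j-i}$, so $s_+$ can be dropped at the cost of a constant.

It follows that each supremum norm of $y_i$ at scale $j$ is at most $C2^{-\gamma(i-j)}\tn{y_i}_i$, where
\begin{equation*}
\gamma=\begin{cases}
\kappa(n-1)&\text{for the leg, if }m=1,\\
\kappa(n-m)+t(m-2)+t-s_+&\text{for a leg, if }m\ge2,\\
\min\{d-2+2\kappa,\,2\}&\text{for an exchange variable.}
\end{cases}
\end{equation*}
In the last case we used $n-m\ge2$. If $t>\theta/2$, then $t>s_+$ and all these numbers are positive. If $t=\theta/2$, they are positive except for $n=m=2$. Summing~\eqref{eq:y} over $i>j$ proves the claim.

\emph{Summation for the closed kernel.} Here~\eqref{eq:y} reads
\begin{equation*}
[y_i]_i\le CA^n2^{i(2-\kappa n)}(1+i-j_0)^{n-2}.
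\end{equation*}
If $\kappa n>2$, there is no $e_n$, and this can be summed over $i>j$. If $\kappa n\le2$, then by~\eqref{eq:en}
\begin{equation*}
w_j(z)=-\sum_{j_0<i\le j}y_i(0)+\sum_{i>j}\big(y_i(z)-y_i(0)\big).
\end{equation*}
The first sum is bounded by $CA^n2^{j(2-\kappa n)}J^{n-1}$.

For the second, note that $\cR_j$ is now convex and contains $0$. On this set $|P|\le2^j$ and $\Omega_c\le C4^j$ for $c\le n$. Therefore $[y_i-y_i(0)]_j\le C2^{j-i}[y_i]_i$. This suffices if $\kappa n>1$, in particular if $\kappa>\frac12$. If $u$ and $\omega$ are even, then $y_i$ is even in $P$, so $\partial_Py_i$ vanishes at $P=0$. Taylor's formula then improves the factor to $4^{j-i}$, which suffices for every $\kappa>0$.
\end{proof}

\subsection{Bounds on the operators}

Let $\phi,\psi\in\ran\Pi_j$. The matrix element of~\eqref{eq:monomial} between these vectors is at most $\int[w_j]_j\|a(K)\phi\|\|a(K')\psi\|\ud\xi$. We apply the Cauchy--Schwarz inequality in the legs, together with
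\begin{equation*}
\int\prod_{k\in K}b_j(k)^2\,\|a(K)\phi\|^2\,\ud K\le\langle\phi,\ud\Gamma(b_j^2)^{\#K}\phi\rangle .
\end{equation*}
In this way~\eqref{eq:kernel} implies
\begin{equation}\label{eq:fixed}
\|\Pi_jW_j^{[n]}\Pi_j\|\le C_nJ^{n-1}4^j(A2^{-\kappa j})^n\max\{1,\|\ud\Gamma(b_j^2)\Pi_j\|\}^{n/2}.
\end{equation}
We will use this in two situations, for each of which we define numbers $\eta$ and $\delta$:
\begin{enumerate}[label=(\Roman*)]
\item $\nu<\infty$ and $r>1/\kappa$, with $\eta=A\nu^{1/2}\mu^{-\kappa/2}$ and $2\delta=\kappa-1/r$;
\item $\nu=\infty$ and $t=1+\kappa$, with $\eta=A\mu^{-\kappa/2}$ and $2\delta=\kappa$.
\end{enumerate}

\begin{lem}\label{lem:op}
Suppose that~\eqref{eq:kernel} holds, and either (I) or (II). Then, with $C$ independent of $n$,
\begin{equation*}
\|\Pi_jW_j^{[n]}\Pi_j\|\le4^j\big(C\eta\,2^{-\delta(j-j_0)}\big)^n\qquad(n\ge1,\ j\ge j_0).
\end{equation*}
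\end{lem}

\begin{proof}
On $\ran\Pi_j$ we have $\ud\Gamma(b_j^2)\le N\le\nu4^{(j-j_0)/r}$ in case (I), and $\ud\Gamma(b_j^2)\le4^{-j}\ud\Gamma(\omega)\le1$ in case (II). By~\eqref{eq:fixed} there is thus a $C_0$ such that, with $\eta_j=C_0\eta2^{-\delta(j-j_0)}$,
\begin{equation}\label{eq:gamma}
\|\Pi_jW_j^{[n]}\Pi_j\|\le\tfrac18\gamma_n4^j\eta_j^n
\end{equation}
for the finitely many $n\le3/\delta$. Here $\gamma_1=1$ and $\gamma_n=\sum_{q\ge2}\sum_{n_1+\dots+n_q=n}\gamma_{n_1}\cdots\gamma_{n_q}\ge1$.

For $n>3/\delta$ we prove~\eqref{eq:gamma} by induction, without using kernels. We have $U^{[n]}=0$, and~\eqref{eq:rec} gives $\|\Pi_iY_i^{[n]}\Pi_i\|\le\frac18\gamma_n4^i\eta_i^n$. Since $4^i\eta_i^n\le2^{j-i}4^j\eta_j^n$, summation over $i>j$ yields~\eqref{eq:gamma}.

The partial sums $x_m=\sum_{n\le m}\gamma_n6^{-n}$ satisfy $x_{m+1}\le\frac16+x_m^2/(1-x_m)$. Hence $x_m\le\frac14$ for all $m$, and $\gamma_n\le6^n$.
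\end{proof}

\section{Renormalisable models}\label{sect:renorm}

\subsection{The boundary condition}

Let $u$ be real, put $\pi_j=\Pi_j-\Pi_{j-1}$, and set
\begin{equation*}
B_j=\Pi_jU\big(1+(1-\Pi_j)L_F^{-1}U\big)^{-1}\Pi_j .
\end{equation*}
We define
\begin{equation}\label{eq:GT}
T=\sum_{j>j_0}\pi_jB_j\pi_j,\qquad G=-\sum_{j>j_0}(L_F+T)^{-1}\pi_jB_j\Pi_{j-1}.
\end{equation}
To first order, $-G$ is $L_F^{-1}$ times the part of $V$ that raises the free energy to a higher dyadic scale. This part takes over the role of the creation operator in~\cite{LS}.

\begin{prop}\label{prop:fact}
Assume the hypotheses of Lemma~\ref{lem:op}. There is $\eta_0>0$, independent of $u,A,j_0,\nu$, such that for $\eta\le\eta_0$ the following holds. The series for $G$ and $TL_F^{-1}$ converge at $\zeta=1$, both sums have norm at most $\frac12$, and
\begin{equation}\label{eq:fact}
R:=\Big(L_F+V+\sum_ne_n\Big)^{-1}=(1-G)^{-1}(L_F+T)^{-1}(1-G^*)^{-1}.
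\end{equation}
Moreover $R=\sum_{n\ge0}R^{[n]}$, where the $R^{[n]}$ are the Taylor coefficients of $(L_F+U)^{-1}$, and
\begin{equation}\label{eq:weighted}
\|\ue^{aN}F(N)R^{[n]}\ue^{-aN}\|\le(C\eta)^n,\qquad a\in\{0,1\}.
\end{equation}
The same bound holds with $N+1$ in place of $F(N)$.
\end{prop}

\begin{proof}
We have $(1-\Pi_j)L_F^{-1}=\Delta_{>j+1}+\Delta'$, where $\Delta'=\pi_{j+1}\Delta'$ and $\|\Delta'\|\le4^{-j}$. As in~\eqref{eq:rec}, this gives $B_j=\Pi_jW_{j+1}(1+\Delta'W_{j+1})^{-1}\Pi_j$. By Lemma~\ref{lem:op}, $B_j$ is therefore analytic on a disc $|\zeta|\le c/\eta$, with
\begin{equation*}
\|B_j\|\le C|\zeta|\eta\,4^j2^{-\delta(j-j_0)}.
\end{equation*}
The operator $T$ commutes with the $\pi_j$, and $L_F\ge4^{j-1}$ on $\ran\pi_j$. After decreasing $c$, the operators $TL_F^{-1}$ and $G$ are thus analytic on this disc and have norm at most $\frac12$. We choose $\eta_0$ so that the disc contains $|\zeta|\le2$.

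Now let $\zeta$ be real and so small, depending on $u$, that $\|UL_F^{-1}\|<\frac12$. Then $S_j=\Pi_jL_F+B_j$ is the Schur complement of $L_F+U$ on $\ran\Pi_j$, that is, $S_j^{-1}=\Pi_j(L_F+U)^{-1}\Pi_j$ on this space. In particular $S_{j-1}$ is the Schur complement of $S_j$, so
\begin{align*}
S_j-S_{j-1}&=S_j\pi_j(L_F+T)^{-1}\pi_jS_j\\
&=(1-G^*)\pi_j(L_F+T)\pi_j(1-G).
\end{align*}
Here we used $\pi_jS_j\pi_j=(L_F+T)\pi_j$ and $\pi_j(1-G)=(L_F+T)^{-1}\pi_jS_j$.

Sum over the scales and put $G_j=\Pi_jG=\Pi_jG\Pi_j$. On $\ran\Pi_j$ we obtain
\begin{equation*}
S_j^{-1}=(1-G_j)^{-1}(L_F+T)^{-1}(1-G_j^*)^{-1}.
\end{equation*}
As $j\to\infty$ this shows that $(L_F+U)^{-1}$ equals
\begin{equation*}
R(\zeta):=(1-G(\zeta))^{-1}(L_F+T(\zeta))^{-1}(1-G(\bar\zeta)^*)^{-1}.
\end{equation*}
The identity $R(\zeta)(L_F+U(\zeta))\psi=\psi$, for $\psi\in D(L_F)$, extends to $\zeta=1$ by analyticity. A self-adjoint operator with a bounded left inverse is invertible, so~\eqref{eq:fact} follows.

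By Cauchy's estimates, the $n$-th coefficients of $(1-G)^{-1}$, $F(N)(L_F+T)^{-1}$ and $(1-G^*)^{-1}$ have norm at most $(C\eta)^n$. Such a coefficient changes the boson number by at most $n$. It is a sum of $2n+1$ operators of no larger norm, each shifting $N$ by a fixed amount. Conjugation with $\ue^{aN}$ or $\ue^{aN}F(N)$ therefore costs at most a factor $C^n$. This proves~\eqref{eq:weighted}. The argument also applies to $N+1$, since $N+1\le L_F$.
\end{proof}

We decrease $\eta_0$ so that $C\eta_0\le\frac12$ in~\eqref{eq:weighted}.

\subsection{Proof of Theorem~\ref{thm:main}}

Call $(t,\kappa)$ \emph{admissible} if
\begin{equation*}
0<\kappa\le t<2,\qquad t>\theta/2,\qquad(2-\beta)t+\beta\kappa\le2-D .
\end{equation*}
The last inequality is equivalent to $-\alpha\le s+\beta(t-\kappa)/2$. For an admissible pair, all $u_\Lambda$ therefore satisfy~\eqref{eq:u} with the same $A$.

\begin{prop}\label{prop:limit}
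Let $(t,\kappa)$ be admissible, with $\kappa>\frac12$ unless $|\hat v|$ and $\omega$ are even. Assume (I) or (II) with $\eta\le\eta_0$, and let $E_\Lambda=\sum_ne_n$ for $u=u_\Lambda$. Then $G_\Lambda$, $T_\Lambda L_F^{-1}$ and $F(N)R_\Lambda$ converge in norm. The graph limit $H$ is densely defined, and
\begin{equation*}
H+F(N)=(1-G)^*(L_F+T)(1-G)
\end{equation*}
is self-adjoint and positive on $D(H)\cap D(F(N))=(1-G)^{-1}D(L_F)$. Its inverse $R=\lim R_\Lambda$ satisfies the bounds of Proposition~\ref{prop:fact}.
\end{prop}

\begin{proof}
For small $\eps'>0$, the pair $(t-\eps',\kappa-\eps')$ still satisfies the hypotheses of Lemma~\ref{lem:kernel}. It leads to the same function $b$ and the same $e_n$, while $s$ increases by $\eps'$. With this pair,~\eqref{eq:u} holds for
\begin{equation*}
u=u_\Lambda+\lambda(u_{\Lambda'}-u_\Lambda),\qquad\Lambda'>\Lambda\ge1,\quad\lambda\in\mathbb C,\quad|\lambda|\le\Lambda^{\eps'}.
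\end{equation*}
For fixed $j$ and $n$, the operator $\Pi_jW_j^{[n]}\Pi_j$ is a polynomial in $\lambda$. By~\eqref{eq:fixed} it is bounded on this disc, uniformly in $\Lambda$ and $\Lambda'$. Its values at $\lambda=0$ and $\lambda=1$ thus differ by $O(\Lambda^{-\eps'})$, so it converges as the cutoff is removed. All series in the proof of Proposition~\ref{prop:fact} are dominated uniformly in $\Lambda$. This gives the claimed convergence and bounds.

The limit $R$ is given by the product in~\eqref{eq:fact}, so it is positive and injective. Its inverse $K=(1-G)^*(L_F+T)(1-G)$ is self-adjoint on $(1-G)^{-1}D(L_F)$. For $\phi\in\hilb$ we have $R_\Lambda\phi\to R\phi$ and
\begin{equation*}
(H_\Lambda+E_\Lambda)R_\Lambda\phi=\phi-F(N)R_\Lambda\phi\to\phi-F(N)R\phi .
\end{equation*}
Hence $D(K)\subset D(H)\cap D(F(N))$, and $H+F(N)$ is a symmetric extension of $K$. It must then equal $K$.
\end{proof}

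To prove Theorem~\ref{thm:main}, let $r>r_*$. We choose an admissible pair with $\kappa>1/r$ as follows.
\begin{itemize}
\item If $D<d/2$, take $t=\kappa=1-D/2$. This covers all $D<1$, and for those $\kappa>\frac12$.
\item If $d/2\le D<D_*$, then $d\le3$, $\beta>0$ and $D_*=2-(2-\beta)\theta/2=d/2+\beta\theta/2$. Take $1/r<\kappa<(D_*-D)/\beta\le\theta/2$, and $t$ slightly larger than $\theta/2$.
\end{itemize}
With $\nu=(\mu/\eps)^{1/r}$ we have $F(N)=\max\{\mu,\eps N^r\}$, and $\eta\to0$ as $\mu\to\infty$. Proposition~\ref{prop:limit} therefore applies for large $\mu$ and gives~\eqref{eq:IBC} and~\eqref{eq:action}. The statements on $H+\eps N^r$ follow because $F(N)-\eps N^r$ is bounded.

In the momentum representation all $H_\Lambda$ commute with complex conjugation, since $u_\Lambda$ is real. The same is then true of $H$, which has self-adjoint extensions by von Neumann's theorem~\cite[Thm.~X.3]{RS}.

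Finally, if $D<1$, then $2/\kappa<4$ and $E_\Lambda=e_2=M\int u_\Lambda^2\Delta_{>j_0}(k^2+\omega(k))\ud k$. For large $\Lambda$ this differs from Nelson's constant by a fixed number.\qed

\subsection{Proof of Theorem~\ref{thm:sa}}

\paragraph{The case $D<\beta$.}
A pair with $t=1+\kappa$ and $0<\kappa<(\beta-D)/2$ is admissible and belongs to case (II), where $F=\mu$. If $|\hat v|$ and $\omega$ are even, part (a) is Proposition~\ref{prop:limit} for large $\mu$. The inclusion $D(H)\subset D(N)$ follows from the boundedness of $(N+1)R$.

Otherwise $D<1$, and we use the numbers $e_n$ belonging to the pair $t'=\kappa'=1-D/2$. In Lemma~\ref{lem:kernel}, the choice of the $e_n$ and the hypothesis of evenness enter only through the closed kernels. For these, the lemma applied to $(t',\kappa')$ already gives the required bound, as $\kappa'\ge\kappa$. The remaining steps, including those for the slightly decreased pairs in Proposition~\ref{prop:limit}, are unchanged.

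\paragraph{The general case.}
We now move the stabilising term to very large boson numbers. Take a pair as in the proof of Theorem~\ref{thm:main}, fix a small $\eta>0$, and let
\begin{equation}\label{eq:Fmu}
F(N)=\mu\max\{1,(N/\nu)^{2/\kappa}\},\qquad\nu=(\eta/A)^2\mu^\kappa .
\end{equation}

\begin{lem}\label{lem:mu}
For all large $\mu=4^{j_0}$ there is $c_\mu\in[-\mu/2,\mu/2]$ such that $R=(H+c_\mu+F(N))^{-1}$ is bounded and positive, and
\begin{equation}\label{eq:Rmu}
\|\ue^{aN}F(N)(R-L_F^{-1})\ue^{-aN}\|\le C\eta\le1,\qquad a\in\{0,1\}.
\end{equation}
\end{lem}

\begin{proof}
Proposition~\ref{prop:limit} applies. By uniqueness, its graph limit is $H+c_\mu$ for some real $c_\mu$. It remains to bound this number. Fix a unit vector $\psi\in D(H)\cap D(N^{2/\kappa})$. Then
\begin{equation*}
\psi=(\mu+c_\mu)R\psi+RH\psi+R(F(N)-\mu)\psi .
\end{equation*}
The last two terms have norms at most $2\|H\psi\|/\mu$ and $2\|\one(N>\nu)\psi\|$, which tend to zero. Also $\|\mu R\psi-\psi\|\le C\eta+o(1)$. Hence $|c_\mu|/\mu\le C'\eta+o(1)$.
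\end{proof}

The exponential weight in~\eqref{eq:Rmu} is used in the spirit of Combes and Thomas~\cite{CT}. Let $0<y\le\mu$, and let $\psi$ be a unit vector orthogonal to $\ran(H-\ui y)$. For $\phi\in D(\ue^N)$ we have
\begin{equation*}
\langle\psi,\phi\rangle=(\mu+c_\mu+\ui y)\langle\psi,R\phi\rangle+\langle\psi,(F(N)-\mu)R\phi\rangle .
\end{equation*}
Since $F(N)=\mu$ for $N\le\nu$, the last term is at most $2\ue^{-\nu}\|\ue^N\phi\|$ in modulus.

We apply this to $\phi_\tau=\exp(\ui\tau\mu^2R)\phi$, $\tau\ge0$. This vector has norm $\|\phi\|$, and $\|\ue^N\phi_\tau\|\le\ue^{2\mu\tau}\|\ue^N\phi\|$ by~\eqref{eq:Rmu}. The number $\lambda=\mu^2/(\mu+c_\mu+\ui y)$ satisfies $|\lambda|\le2\mu$ and $\operatorname{Im}\lambda\le-y/4$. We obtain
\begin{equation*}
\Big|\frac{\ud}{\ud\tau}\,\ue^{-\ui\lambda\tau}\langle\psi,\phi_\tau\rangle\Big|\le4\mu\,\ue^{2\mu\tau-\nu}\|\ue^N\phi\| .
\end{equation*}
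Integration up to $\tau=\nu/(4\mu)$ gives
\begin{equation}\label{eq:defect}
|\langle\psi,\phi\rangle|\le\ue^{-y\nu/(16\mu)}\|\phi\|+\nu\ue^{-\nu/2}\|\ue^N\phi\| .
\end{equation}

If $D=0$, then $\kappa=1$ and $\nu/\mu$ is a positive constant. Letting $\mu\to\infty$ we find $|\langle\psi,\phi\rangle|\le\ue^{-cy}\|\phi\|$ on a dense set, which contradicts $\|\psi\|=1$. The deficiency indices of the closed operator $H$ are equal, so both vanish. This proves (b).

For (c) we may assume that $y$ is large, and we choose $\mu\in[y,4y]$. Write $\phi=(H-\ui y)\phi_1+\phi_2$ with $\phi_2\perp\ran(H-\ui y)$. By~\eqref{eq:defect}, $\|\phi_2\|\le C\ue^{-cy^\kappa}\|\ue^N\phi\|$. By the definition of $H$,
\begin{equation*}
(H_\Lambda+E_\Lambda-\ui y)^{-1}(H-\ui y)\phi_1\to\phi_1=(\tilde H-\ui y)^{-1}(H-\ui y)\phi_1 .
\end{equation*}
The upper limit in (c) is thus at most $2\|\phi_2\|/y$. As $\kappa>1/r$, this completes the proof.\qed

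\section{Optimality of the range}\label{sect:sharp}

In this section the exponents are attained. For part (a) of Theorem~\ref{thm:sharp} we argue by contradiction. We suppose that $\|\psi\|=1$ and fix $n$ with $\psi^{(n)}\ne0$. All limits are taken along the given sequence of cutoffs.

\subsection{Proof of Theorem~\ref{thm:sharp}(a) for $D\ge2$}

Here a single boson causes the obstruction. For $\phi\in D(L)$ with at most $n+1$ bosons, the hypothesis gives
\begin{equation}\label{eq:test}
|\langle(H_\Lambda+E_\Lambda)\phi,\psi_\Lambda\rangle|\le C\|\phi\| .
\end{equation}
Choose $\phi_0\in\hilb^{(n)}$ with compact support in momentum space and $\langle\phi_0,\psi\rangle\ne0$. Inserting it into~\eqref{eq:test} shows that $|E_\Lambda|\le C\|u_\Lambda\|\le C\Lambda^{1+D/2}$.

Let $f=u_\Lambda\one_{|k|\ge\Lambda/2}$, so that $\|f\|\ge c\Lambda^{1+D/2}\ge c\Lambda^2$. Set $\phi_\Lambda=\|f\|^{-1}a^*(f\ue^{-\ui k\cdot x_1})\phi_0$. For large $\Lambda$ we have $\|\phi_\Lambda\|=\|\phi_0\|$ and
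\begin{equation*}
(H_\Lambda+E_\Lambda)\phi_\Lambda=\|f\|(\phi_0+\phi'_\Lambda).
\end{equation*}
The first term comes from the reabsorption of the new boson by the first particle. The remainder $\phi'_\Lambda$ is bounded, since $L\le C\Lambda^2$ on the support of $\phi_\Lambda$. It is supported where some boson or particle has momentum at least $\Lambda/4$, so $\langle\phi'_\Lambda,\psi_\Lambda\rangle\to0$. Now~\eqref{eq:test} implies $\langle\phi_0,\psi\rangle=0$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}(a) for $D_*\le D<2$}

In this case $d\le3$. We use the expansion of Section~\ref{sect:renorm} down to a scale $\mu$ that grows with $\Lambda$. At that scale the creation of pairs has a small but fixed amplitude, and this will contradict the convergence of $\psi_\Lambda$.

Take $t=\kappa=\theta/2$, so that $s=\kappa$, $b=1$ and $D_*=d/2+\beta\kappa$. Let
\begin{equation*}
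A^4=C_1\int_{1<|k|<\Lambda}|k|^{2D-2d}\,\ud k .
\end{equation*}
This is of order $\Lambda^{2D-d}$ if $D>d/2$, and of order $\log\Lambda$ if $D=d/2$. Since $-\alpha=s+(2D-d)/4$, the function $u_\Lambda$ satisfies~\eqref{eq:u} for $\Lambda\ge2$ if $C_1$ is large enough.

We check the additional hypothesis of Lemma~\ref{lem:kernel}. A kernel of order two with legs $k,l$ is $-u_\Lambda(k)u_\Lambda(l)$ times one factor $\Delta_{>j}$. On $\cR_j$ one of $|k\pm l|$ is at most $C2^j$. Let $C'$ be a large constant.
\begin{itemize}
\item If $|l|\le C'2^j$, the factor $\Delta_{>j}$ and its scaled derivatives are bounded by $C4^{-j}$. Hence $f\le C\rho_j(k)\rho_j(l)$.
\item If $|l|>C'2^j$, then $|k|$ is comparable to $|l|$ and the argument of $\Delta_{>j}$ is at least $c|l|^2$. Hence $f/\rho_j(k)\le CA^{-2}|l|^{D-d}\one_{|l|\le\Lambda}$.
\end{itemize}
In both regions $\sup_kf/\rho_j(k)$ is bounded in $L^2(\ud l)$, uniformly in $j$ and $\Lambda$. The same holds with $k$ and $l$ interchanged. So~\eqref{eq:kernel} holds with constants independent of $\Lambda$.

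Increasing $r$, we may assume $r>1/\kappa$. Fix a small $\eta>0$, take $\nu=1$, and choose $\mu=4^{j_0}$ with $\eta/2<A\mu^{-\kappa/2}\le\eta$. Then $\mu\to\infty$. For large $\Lambda$, and with $c>0$ independent of $\eta$,
\begin{equation}\label{eq:scales}
\mu\ge A^{2/\kappa}\ge c\Lambda^\beta,\qquad\int_{2^{j_0+3}<|k|<\Lambda/2}|k|^{2D-2d}\,\ud k\ge cA^4 .
\end{equation}
The first bound uses $D\ge D_*$. The second holds because $D<2$ implies $2^{j_0}=O(\Lambda^{1-\eps'})$ for some $\eps'>0$.

Proposition~\ref{prop:fact} applies. By~\eqref{eq:weighted}, $RF(N)$ extends to a bounded operator $S=\sum_mS^{[m]}$ with $\|S^{[m]}\|\le(C\eta)^m$. Its first term $S^{[0]}=F(N)L_F^{-1}$ converges strongly to one.

Put $Z=\max\{1,N^r\}^{-1}$ and $\lambda_\Lambda=(\sum_me_m-E_\Lambda)/\mu$. Pairing the identity $(H_\Lambda+\sum_me_m+F(N))R=1$ with $\psi_\Lambda$ gives
\begin{equation*}
\psi_\Lambda=S\big(\psi_\Lambda+\lambda_\Lambda Z\psi_\Lambda+\mu^{-1}Z(H_\Lambda+E_\Lambda)\psi_\Lambda\big).
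\end{equation*}
The last term in the bracket tends to zero. Since $\liminf\|SZ\psi_\Lambda\|\ge(1-C\eta)\|Z\psi\|>0$, the numbers $\lambda_\Lambda$ are bounded. Passing to a subsequence, we obtain a fixed vector $\phi=\psi+\lambda Z\psi$ with
\begin{equation}\label{eq:Sphi}
S\phi\to\psi,\qquad\text{and hence}\qquad\|\phi-\psi\|\le C\eta .
\end{equation}

Let $\Theta_\Lambda$ project onto the states in $\hilb^{(n+2)}$ for which all $|p_i|\le2^{j_0}$, $|p_1|\ge2^{j_0-1}$, and at least two bosons have momentum larger than $2^{j_0+2}$. These projections tend to zero strongly, so $\Theta_\Lambda S\phi\to0$ by~\eqref{eq:Sphi}.

Choose $\phi_0$ with finitely many bosons and compact support in momentum space, such that $\|\phi-\phi_0\|\le\eta^3$. For large $\Lambda$ we have $\Theta_\Lambda S^{[0]}\phi_0=\Theta_\Lambda S^{[1]}\phi_0=0$. In
\begin{equation*}
\Theta_\Lambda S^{[2]}\phi_0=\Theta_\Lambda L_F^{-1}(VL_F^{-1}V-e_2)S^{[0]}\phi_0
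\end{equation*}
only the emission of two bosons $k,l$ by the first particle survives. The two orders of emission contribute with the same sign.

We keep only the region $2^{j_0+3}<|k|<\Lambda/2$, $\frac35<2^{-j_0}|k+l|<\frac45$. There the intermediate value of $L_F$ is at most $C|k|^2$. The final value is at most $C\mu$, by the first bound in~\eqref{eq:scales}. These constants depend on $n$ but not on $\eta$. As $2^{j_0d}\mu^{-2}=\mu^{-2\kappa}$, the second bound in~\eqref{eq:scales} gives
\begin{equation*}
\|\Theta_\Lambda S^{[2]}\phi_0\|^2\ge c\,\mu^{-2\kappa}A^4\|S^{[0]}\phi_0^{(n)}\|^2\ge c'\eta^4\|S^{[0]}\phi_0^{(n)}\|^2 .
\end{equation*}
Altogether,
\begin{equation*}
0=\lim\|\Theta_\Lambda S\phi\|\ge c\eta^2\big(\|\psi^{(n)}\|-C\eta\big)-C\eta^3 .
\end{equation*}
This is false for small $\eta$.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}(b)}

We adapt the scaling argument for the collapse of a polaron in a classical field~\cite{EH}. The trial state has to satisfy the boundary condition, so we build it from the resolvent $R$ of Lemma~\ref{lem:mu}. The constant in~\eqref{eq:Rmu} does not depend on $g$, and we fix $\eta$ small and independent of $g$.

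Let $\lambda^2=\eta\mu$. Let $\phi\in\hilb^{(0)}$ be a smooth unit vector supported in $|X|\le1/\lambda$, obtained by dilating a fixed function. By Lemma~\ref{lem:mu}, the vector $\psi=\mu R\phi\in D(H)$ satisfies
\begin{equation}\label{eq:trial}
\|\ue^N(\psi-\phi)\|\le C\eta,\qquad\langle\psi,H\psi\rangle\le\mu\langle\psi,\phi\rangle\le2\mu .
\end{equation}

Let $f$ be the negative multiple of $u_\lambda\one_{|k|>\lambda/2}$ that has norm $\sigma\ge1$, and let $\mathcal W=\exp(a^*(f)-a(f))$. For $\Lambda>\lambda$,
\begin{equation*}
\mathcal W^*H_\Lambda\mathcal W=H_\Lambda+a(\omega f)+a^*(\omega f)+\langle f,\omega f\rangle+\Phi(X),
\end{equation*}
where $\Phi(X)=2\sum_i\int u_\lambda(k)f(k)\cos(k\cdot x_i)\ud k$. The approximants $\mu R_\Lambda\phi$ converge to $\psi$ in $D(N)$. Hence $\mathcal W\psi\in D(H)$, and the same identity holds for $H$ on $\psi$.

Put $I=\sigma\|u_\lambda\one_{|k|>\lambda/2}\|\ge c|g|\sigma\lambda^{1+D/2}$. Then $|\Phi|\le2MI$ everywhere, and $\Phi\le-MI$ on the support of $\phi$. By~\eqref{eq:trial}, $\langle\psi,\Phi\psi\rangle\le-MI/2$. We also have the standard bound $\langle\mathcal W\psi,N^r\mathcal W\psi\rangle\le C\sigma^{2r}\|(N+1)^{r/2}\psi\|^2$, for every $r\ge0$. Thus
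\begin{equation*}
\langle\mathcal W\psi,(H+\eps N^r)\mathcal W\psi\rangle\le C\big(\lambda^2+\lambda^\beta\sigma^2+\eps\sigma^{2r}\big)-c|g|\sigma\lambda^{1+D/2},
\end{equation*}
with $C$ and $c$ independent of $g$, $\lambda$ and $\sigma$.

If $D>\beta$ and $r<2/(2-D)$, take $\sigma=\lambda^{1-D/2+\eps'}$ with $\eps'>0$ small. The negative term has order $\lambda^{2+\eps'}$ and dominates the others as $\lambda\to\infty$. If $D=\beta$ and $\eps=0$, take $\sigma=\lambda^{1-D/2}$. The right-hand side is then $(2C-c|g|)\lambda^2$, which tends to $-\infty$ for large $|g|$.\qed

\begin{thebibliography}{99}
\bibitem{BFS} V.~Bach, J.~Fr\"ohlich and I.\,M.~Sigal, \emph{Renormalization group analysis of spectral problems in quantum field theory}, Adv. Math. \textbf{137} (1998).
\bibitem{CT} J.\,M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Commun. Math. Phys. \textbf{34} (1973).
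\bibitem{EH} D.~Emin and T.~Holstein, \emph{Adiabatic theory of an electron in a deformable continuum}, Phys. Rev. Lett. \textbf{36} (1976).
\bibitem{FMM} L.~Ferdinand, S.~Mackowiak and A.~Minguella, \emph{Stochastic PDE construction of some non-local or non-translation-invariant Anderson operators in the full subcritical regime}, arXiv:2610.05391.
\bibitem{GN} G.~Gallavotti and F.~Nicol\`o, \emph{Renormalization theory in four-dimensional scalar fields (I)}, Commun. Math. Phys. \textbf{100} (1985).
\bibitem{GJ} J.~Glimm and A.~Jaffe, \emph{Singular perturbations of selfadjoint operators}, Comm. Pure Appl. Math. \textbf{22} (1969).
\bibitem{GW} M.~Griesemer and A.~W\"unsch, \emph{On the domain of the Nelson Hamiltonian}, J. Math. Phys. \textbf{59} (2018).
\bibitem{Ha} M.~Hairer, \emph{Renormalisation in the presence of variance blowup}, arXiv:2401.10868.
\bibitem{La19} J.~Lampart, \emph{A nonrelativistic quantum field theory with point interactions in three dimensions}, Ann. Henri Poincar\'e \textbf{20} (2019).
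\bibitem{La20} J.~Lampart, \emph{The renormalised Bogoliubov--Fr\"ohlich Hamiltonian}, J. Math. Phys. \textbf{61} (2020), arXiv:1909.02430.
\bibitem{La23} J.~Lampart, \emph{Hamiltonians for polaron models with subcritical ultraviolet singularities}, Ann. Henri Poincar\'e \textbf{24} (2023), arXiv:2203.07253.
\bibitem{LS} J.~Lampart and J.~Schmidt, \emph{On Nelson-type Hamiltonians and abstract boundary conditions}, Commun. Math. Phys. \textbf{367} (2019), arXiv:1803.00872.
\bibitem{Ne} E.~Nelson, \emph{Interaction of nonrelativistic particles with a quantized scalar field}, J. Math. Phys. \textbf{5} (1964).
\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics}, vols.~I and II, Academic Press.
\bibitem{Sch} J.~Schmidt, \emph{On a direct description of pseudorelativistic Nelson Hamiltonians}, J. Math. Phys. \textbf{60} (2019), arXiv:1810.03313.
\bibitem{TT} S.~Teufel and R.~Tumulka, \emph{Avoiding ultraviolet divergence by means of interior--boundary conditions}, arXiv:1506.00497.
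\end{thebibliography}

\end{document}
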